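\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Monochromatic components and prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many colors are needed to color the complete $k$-uniform hypergraph so that no monochromatic component contains more than a $1/\tau$ fraction of the vertices? At least $\tau^{k-1}$ are needed. When $\tau$ is a prime power, a construction of F\"uredi and Gy\'arf\'as uses $O(\tau^k)$, and its components of different colors meet exactly as independent events would. We show that, among colorings which come close to this last property, prime powers are the only real numbers $\tau>1$ for which $O(\tau^k)$ colors suffice. For every other $\tau$, the number required lies between constant multiples of $k\tau^k$ and $k^2\tau^k$. We also obtain a version for components with many edges and a bound on domination in pseudorandom graphs.
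\end{abstract}

\section{Introduction}

Must a coloring whose monochromatic components are all small come from a finite field? Gy\'arf\'as~\cite{Gy} proved in 1977 that every $r$-edge-coloring of $K_n$ has a monochromatic component with at least $n/(r-1)$ vertices, a bound attained by blow-ups of affine planes of order $r-1$. F\"uredi~\cite{Fu81,Fu89} showed that, in the absence of such a plane, it can be improved by a factor of $1+\frac{1}{r^2-2r}$.

Affine planes also seem to govern components with many edges. This problem was solved for two colors by Conlon and Tyomkyn~\cite{CT}, for three by Luo~\cite{Luo} and for four by Conlon, Luo and Tyomkyn~\cite{CLT}. The last of these papers conjectures that, for $r\ge3$, some component always has a $\frac1{r(r-1)}$ fraction of the edges, and that this constant can be improved when there is no plane of order $r-1$. Statements of this kind concern only colorings extremely close to the optimum, and they leave open which orders admit a plane. Our aim is to show that, for hypergraphs of large uniformity, prime powers themselves can decide the order of magnitude of the answer.

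Write $K_n^{(k)}$ for the complete $k$-uniform hypergraph on $n\ge k$ vertices. Two edges of one color are in the same component if they are linked by a sequence of edges of that color in which consecutive edges intersect. F\"uredi and Gy\'arf\'as~\cite{FG} proved that every $r$-coloring of $K_n^{(k)}$ has a component with at least $n/q$ vertices, where $q$ is the least integer with $r\le 1+q+\dots+q^{k-1}$. For fixed $k$ and $r\to\infty$, Lichev and Luo~\cite{LL} found the asymptotic answer for both vertices and edges. We consider the opposite regime, fixing a real number $\tau>1$, letting $k$ grow and asking that every component have at most $n/\tau$ vertices. A component with $vn$ vertices has at most a $v^k$ fraction of the edges, so this requires
\begin{equation}\label{eq:trivial}
r\ge\tau^{k-1}.
\end{equation}

To see when \eqref{eq:trivial} has the right order, we recall the construction from~\cite{FG}. If $q$ is a prime power, any $k$ points of $\mathbb F_q^k$ lie in an affine hyperplane. Blow up the points equally, assign each edge to a random hyperplane containing it, and color it by the parallel class of that hyperplane. This uses $r=\frac{q^k-1}{q-1}\le 2q^{k-1}$ colors. For large $n$, the components are the $qr$ blown-up hyperplanes, each with $n/q$ vertices and, by symmetry, a $\frac{1+o(1)}{qr}$ fraction of the edges. Moreover, components of different colors share exactly $n/q^2$ vertices.

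With this example in mind, call a coloring \emph{$\eps$-orthogonal} if any two distinct monochromatic components $C$ and $D$ satisfy
\[
|V(C)\cap V(D)|\le \frac{|V(C)||V(D)|}{n}+\eps n .
\]
Let $R(k,\tau,\eps)$ be the least number of colors in an $\eps$-orthogonal coloring of some $K_n^{(k)}$ whose components all have at most $n/\tau$ vertices. Thus, $R(k,\tau,\eps)=\Theta(\tau^k)$ for all $\eps\ge0$ when $\tau$ is a prime power. Our main result says that no other value of $\tau$ behaves in this way.

\begin{theorem}\label{thm:main}
For every real number $\tau>1$ that is not a prime power, there are constants $c,C>0$ such that, for all $k\ge2$ and $0<\eps\le\frac12$,
\[
c\min\{k,\log(1/\eps)\}\,\tau^k\le R(k,\tau,\eps)\le Ck\log(k/\eps)\,\tau^k .
\]
\end{theorem}

In particular, $R(k,\tau,e^{-k})/\tau^k$ is bounded if $\tau$ is a prime power and lies between constant multiples of $k$ and $k^2$ otherwise. Theorem~\ref{thm:main} is also a Ramsey statement about arbitrary colorings. If $\tau$ is not a prime power, $K$ is fixed and $k$ is large, every coloring with $K\tau^k$ colors has either a component with more than $n/\tau$ vertices or two components whose overlap exceeds its expected size by $\Omega_{K,\tau}(n)$.

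Our second result is an analogue of the second half of the conjecture in~\cite{CLT}. Note that $\frac1{qr}=\frac1{r(r-1)}$ in the affine coloring with $k=2$.

\begin{theorem}\label{thm:edges}
Let $q\ge2$ be an integer that is not a prime power and let $K\ge1$. There is $\delta>0$ such that, for all sufficiently large $k$, every $\delta$-orthogonal $r$-coloring of $K_n^{(k)}$ with $r\le Kq^{k-1}$ has a monochromatic component with at least $\frac{1+\delta}{qr}\binom nk$ edges.
\end{theorem}

These results fall short of a full solution. They say nothing about small $k$, and in particular about graphs, and they assume orthogonality. That assumption cannot simply be dropped, since products of affine colorings achieve $O(\tau^k)$ colors for every integer $\tau\ge2$. We expect it to be unnecessary for all other $\tau$, but have not been able to prove this.

\begin{conjecture}
If $\tau>1$ is not an integer, then $\omega(\tau^k)$ colors are needed, as $k\to\infty$, to color $K_n^{(k)}$ with no monochromatic component on more than $n/\tau$ vertices.
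\end{conjecture}

Our proof looks at the components containing $k-1$ random vertices. There are few of them, yet they cover the vertex set, so they cannot behave like independent events. From this dependence we obtain many triples of components which behave like three hyperplanes in a pencil. We assemble these triples into matroids with cubically many points in terms of their rank, all of whose minors have nonnegative characteristic polynomial at $\tau$. The growth rate theorem of Geelen, Kung and Whittle~\cite{GKW} shows that such matroids can exist for all ranks only when $\tau$ is a prime power. We describe the general setting in the next section.

\section{A general framework}

Let $(X,\mu)$ be a finite probability space and let $\B$ be a finite family of subsets of $X$, with repetition allowed. We call $\B$ \emph{$\eps$-orthogonal} if $\mu(B\cap B')\le\mu(B)\mu(B')+\eps$ for any two distinct members $B,B'$. A tuple of points is \emph{covered} if some member contains all of its entries. Random tuples always have independent entries with law $\mu$. All of our lower bounds come from the following statement.

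\begin{prop}\label{prop:main}
For every real $\tau>1$ that is not a prime power, there is $c>0$ with the following property. Suppose that $k\ge2$, $\eps>0$ and $0<p<1$, with
\[
|p-1/\tau|\le c\qquad\text{and}\qquad 1\le K\le c\min\{k,\log(1/\eps)\}.
\]
Let $\B$ be an $\eps$-orthogonal family such that $\mu(B)\le p$ for all $B\in\B$ and $\sum_{B\in\B}\mu(B)\le Kp^{-k}$. Then a random $k$-tuple is uncovered with probability at least $e^{-K/c}$.
\end{prop}

We need two preliminary facts. The first is a standard second moment estimate.

\begin{lemma}\label{lem:second}
Let $\B$ be $\eps$-orthogonal, where $\eps\le\frac12e^{-2L}$. For every $A\subseteq X$, at most $4e^{2L}$ members $B\in\B$ satisfy
\begin{equation}\label{eq:exc}
|\mu(A\cap B)-\mu(A)\mu(B)|>e^{-L}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $N$ members satisfy \eqref{eq:exc} with deviations of the same sign, and let $f$ be the sum of $1_B-\mu(B)$ over these members. Then
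\[
N^2e^{-2L}\le\big(\mathbb E[f1_A]\big)^2\le\mathbb E[f^2]\le N+\eps N^2,
\]
so $N\le2e^{2L}$. There are two possible signs.
\end{proof}

The second fact concerns matroids, for which we follow the terminology of~\cite{Ox}. The characteristic polynomial of a matroid $N$ on ground set $E$ is
\[
\chi_N(\lambda)=\sum_{S\subseteq E}(-1)^{|S|}\lambda^{\rk(E)-\rk(S)}.
\]
Call $N$ \emph{$\tau$-positive} if $\chi_{N'}(\tau)\ge0$ for every minor $N'$ of $N$. This condition will arise because these values are, up to positive factors, limits of probabilities, an interpretation which for finite fields goes back to Crapo and Rota~\cite{CR}. We use the following form of the growth rate theorem, whose proof builds on work of Geelen and Whittle~\cite{GW} and Geelen and Kabell~\cite{GK}.

\begin{theorem}[Geelen, Kung and Whittle~\cite{GKW}]\label{thm:growth}
For every minor-closed class $\mathcal M$ of matroids, at least one of the following holds:
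\begin{enumerate}
\item[(a)] there is $C$ such that every simple $N\in\mathcal M$ has at most $C\rk(N)^2$ elements;
\item[(b)] $\mathcal M$ contains all $\mathbb F_q$-representable matroids, for some prime power $q$;
\item[(c)] $\mathcal M$ contains all simple matroids of rank two.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:quadratic}
If $\tau>1$ is not a prime power, there is $C$ such that every simple $\tau$-positive matroid $N$ has at most $C\rk(N)^2$ elements.
\end{corollary}

\begin{proof}
The $\tau$-positive matroids form a minor-closed class. The $\ell$-point line has characteristic polynomial $(\lambda-1)(\lambda-\ell+1)$, which is negative at $\tau$ when $\ell>\tau+1$. This excludes (c). For each prime power $q$, there is $d\ge2$ with $q^{d-2}<\tau<q^{d-1}$. The rank-$d$ projective geometry over $\mathbb F_q$ has characteristic polynomial $\prod_{i=0}^{d-1}(\lambda-q^i)$, and at $\tau$ the last factor is negative while the others are positive. This excludes (b).
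\end{proof}

\section{The case where $\tau$ is not a prime power}

Suppose that Proposition~\ref{prop:main} fails for some $\tau$, and take a sequence of counterexamples with $c\to0$. Until the proposition is proved, all asymptotic notation refers to this sequence, and we discard finitely many terms whenever convenient. Implied constants may depend on $\tau$, and error terms are uniform over the sets under consideration.

Put $\kappa=\min\{k,\log(1/\eps)\}$. We have $p\to1/\tau$ and $1\le K=o(\kappa)$. Set
\[
L=\sqrt{K\kappa},\qquad M=\lceil 4K/p^2\rceil,\qquad \xi=e^{-L/2},\qquad \eta=\sqrt{L/k}+e^{-L/4}.
\]
Then $L\to\infty$ and
\begin{equation}\label{eq:scales}
M=o(L),\qquad L=o(\eta k),\qquad \xi=o(\eta),\qquad \eta=o(1),\qquad \eps\le e^{-3L}.
\end{equation}
Let $\A$ consist of those $B\in\B$ with $\mu(B)\ge(1-\eta)p$, and put $m=|\A|$. The bound on the total measure gives
\begin{equation}\label{eq:m}
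mp^{k-1}\le 2K/p^2\le M.
\end{equation}
Call $B\in\A$ \emph{exceptional for} a set $A\subseteq X$ if \eqref{eq:exc} holds. By Lemma~\ref{lem:second}, at most $4e^{2L}=e^{o(k)}$ members are exceptional for any given set.

Given a probability measure $\nu$ on $X$ and $\zeta>0$, call an ordered triple $(U,V,W)\in\A^3$ a \emph{triangle} if $\nu(U)$, $\nu(V)$ and $\nu(W)$ are within $\zeta$ of $p$, while
\[
\nu(U\cap V),\quad \nu(U\cap W),\quad \nu(V\cap W),\quad \nu(U\cap V\cap W)
\]
are all within $\zeta$ of $p^2$. This condition is symmetric in the three sets. Our first task is to find many triangles.

\begin{lemma}\label{lem:triangles}
There are $Y\subseteq X$ with $\mu(Y)\ge e^{-o(L)}$ and $\zeta=o(1)$ such that, for the measure $\nu=\mu(\,\cdot\mid Y)$, there are at least $p^{-2k}e^{-o(k)}$ triangles.
\end{lemma}

\begin{proof}
For $S\subseteq\A$, let $I(S)$ be the intersection of the members of $S$, with $I(\emptyset)=X$. Call $S$ \emph{generic} if no $B\in S$ is exceptional for $I(S')$ for any $S'\subseteq S\setminus\{B\}$. Subsets of generic sets are generic. If $S$ is generic and $|S|\le M$, induction on $|S|$ gives
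\begin{equation}\label{eq:abs}
\Big|\mu(I(S))-\prod_{B\in S}\mu(B)\Big|\le |S|e^{-L}\le Me^{-L}.
\end{equation}
The product is at least $e^{-O(M)}=e^{-o(L)}$, so also
\begin{equation}\label{eq:rel}
(1-\xi)\prod_{B\in S}\mu(B)\le\mu(I(S))\le(1+\xi)\prod_{B\in S}\mu(B)\le(1+\xi)p^{|S|}.
\end{equation}

Take a random $(k-1)$-tuple and let $\F$ be the set of members of $\B$ which contain it. We have
\[
\mathbb E|\F|=\sum_{B\in\B}\mu(B)^{k-1}\le K/p^2,
\]
so $|\F|>M$ with probability at most $1/4$. Likewise, the expected size of $\F\setminus\A$ is at most $(1-\eta)^{k-2}K/p^2=o(1)$. If $\F$ is a generic subset of $\A$ of size at most $M$, then inclusion--exclusion and \eqref{eq:abs} show that the points in no member of $\F$ have measure at least
\[
(1-p)^M-2^MMe^{-L}\ge\tfrac12(1-p)^M.
\]
Any such point extends our tuple to an uncovered $k$-tuple. If this case had probability at least $1/4$, a random $k$-tuple would be uncovered with probability at least $e^{-O(K)}>e^{-K/c}$, contrary to assumption. Hence, with probability at least $1/2-o(1)$, the set $\F$ is a nongeneric subset of $\A$ of size at most $M$.

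In that event, take a minimal nongeneric subset of $\F$. By minimality, it has the form $S\cup\{W\}$, where $W\notin S$ is exceptional for $I(S)$, and all of its proper subsets are generic. We claim that, outside an event of probability $o(1)$,
\begin{equation}\label{eq:contain}
\mu(I(S)\cap W)\ge(1-\eta)\mu(I(S)).
\end{equation}
Indeed, there are at most $m^s/s!$ choices for a generic set $S$ of size $s$, and then at most $4e^{2L}$ choices for $W$. By \eqref{eq:rel}, \eqref{eq:m} and \eqref{eq:scales}, the expected number of such pairs which lie in $\F$ and violate \eqref{eq:contain} is at most
\[
\sum_{s=0}^M\frac{m^s}{s!}\cdot4e^{2L}\big((1+\xi)(1-\eta)p^s\big)^{k-1}\le 4e^{2L+M}e^{-(\eta-\xi)(k-1)}=o(1).
\]

Call $S\subseteq\A$ \emph{special} if $|S|\le M$ and there is $W\in\A\setminus S$ such that \eqref{eq:contain} holds and every proper subset of $S\cup\{W\}$ is generic. We have shown that $\F$ contains a special set with probability at least $1/3$. The empty set is not special, since $\mu(W)\le p<1-\eta$. Nor is a singleton $\{U\}$, since orthogonality gives $\mu(U\cap W)\le p\mu(U)+\eps<(1-\eta)\mu(U)$. So, for some $2\le s\le M$, the set $\F$ contains a special set of size $s$ with probability at least $1/(3M)$. By \eqref{eq:rel}, the number of special sets of this size is at least
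\[
\frac1{3M}\big((1+\xi)p^s\big)^{-(k-1)}=p^{-s(k-1)}e^{-o(k)}.
\]

Order each of these sets in all $s!$ ways. By \eqref{eq:m}, there are at most $M^{s-2}p^{-(s-2)(k-1)}$ possibilities for the first $s-2$ entries, and $M^{s-2}/s!\le e^M=e^{o(k)}$. There is therefore a set $T$ of size $s-2$ for which at least $p^{-2k}e^{-o(k)}$ ordered pairs $(U,V)$ make $T\cup\{U,V\}$ a special set of size $s$.

Put $Y=I(T)$, so that $\mu(Y)\ge e^{-o(L)}$ by \eqref{eq:rel}. Consider one of these pairs $(U,V)$, with its associated member $W$. Adding at most two of $U,V,W$ to $T$ gives a generic set. By \eqref{eq:rel}, each of $U,V,W$ has $\nu$-measure $p+o(1)$ and each pairwise intersection has $\nu$-measure $p^2+o(1)$. Finally, \eqref{eq:contain} gives $\nu(U\cap V\cap W)=p^2+o(1)$. Thus, for a suitable $\zeta=o(1)$, all of these triples are triangles.
\end{proof}

Fix $Y$, $\nu$ and $\zeta$ as in Lemma~\ref{lem:triangles}. Dividing by $\mu(Y)$, we see that
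\begin{equation}\label{eq:nu}
\nu(A\cap B)=p\,\nu(A)+o(1)\quad\text{whenever $A\subseteq Y$ and $B\in\A$ is not exceptional for $A$.}
\end{equation}
We next turn the triangles into dense matroids.

\begin{lemma}\label{lem:matroid}
For every positive integer $t$, there is a simple $\tau$-positive matroid with $t^3$ elements and rank at most $3t$.
\end{lemma}

\begin{proof}
Throughout, $t$ is fixed. We first build many configurations of triangles, then show that one of them approximates a matroid.

If $(U,V,W)$ is a triangle, then \eqref{eq:nu} shows that $W$ is exceptional for $Y\cap U\cap V$. So each pair $(U,V)$ extends to at most $e^{o(k)}$ triangles. Let $d(W)$ be the number of triangles with last entry $W$, which is also the number with first entry $W$. The number of quintuples $(U,V,W,Z,D)$ in which both $(U,V,W)$ and $(W,Z,D)$ are triangles is
\[
\sum_{W\in\A}d(W)^2\ge\frac1m\Big(\sum_{W\in\A}d(W)\Big)^2\ge p^{-3k}e^{-o(k)},
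\]
by Lemma~\ref{lem:triangles} and \eqref{eq:m}. Call $(U,V,Z)$ \emph{good} if it occurs in such a quintuple. Each good triple occurs in at most $e^{o(k)}$ quintuples, so there are at least $p^{-3k}e^{-o(k)}$ good triples. Together with \eqref{eq:m}, this shows that $m=p^{-k}e^{o(k)}$ and that the good triples have density $g\ge e^{-o(k)}$ in $\A^3$.

As in Erd\H os' box theorem~\cite{Er}, three applications of Jensen's inequality now give at least $g^{t^3}m^{3t}=m^{3t}e^{-o(k)}$ sequences
\[
(U_1,\dots,U_t,V_1,\dots,V_t,Z_1,\dots,Z_t)\in\A^{3t}
\]
in which all $t^3$ triples $(U_i,V_j,Z_l)$ are good. Discard any sequence with an entry that is exceptional for the intersection of $Y$ with all the earlier entries. This removes at most $m^{3t-1}e^{o(k)}$ sequences, so at least $p^{-3tk}e^{-o(k)}$ remain. For each remaining sequence and each $i,j,l$, choose $W_{ijl},D_{ijl}\in\A$ such that
\begin{equation}\label{eq:tri}
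(U_i,V_j,W_{ijl})\quad\text{and}\quad(W_{ijl},Z_l,D_{ijl})
\end{equation}
are triangles. We call the resulting tuple $(B_e)_{e\in E}$ a \emph{configuration}, where $E$ is a fixed index set of size $3t+2t^3$.

For any tuple $(B_e)_{e\in E}\in\A^E$ and $J\subseteq E$, write $B_J=Y\cap\bigcap_{e\in J}B_e$, and define the \emph{weight} of the tuple to be $\nu(B_E)^k$. In a configuration, the $3t$ sets $U_i,V_j,Z_l$ have an intersection of $\nu$-measure $p^{3t}+o(1)$, by \eqref{eq:nu}. In a triangle, the third set contains the intersection of the first two up to $\nu$-measure $2\zeta$. Hence, every configuration satisfies
\[
\nu(B_E)=p^{3t}+o(1)\ge\beta:=\tfrac12\tau^{-3t},
\]
and the total weight of all configurations is at least
\begin{equation}\label{eq:weight}
p^{-3tk}e^{-o(k)}\big(p^{3t}-o(1)\big)^k=e^{-o(k)}.
\end{equation}

Fix $0<\theta<1$ and call a real number \emph{$\theta$-bad} if it differs by more than $\theta$ from both $p$ and $1$. Suppose that $A\subseteq Y$ and $\nu(A)\ge\beta$. By \eqref{eq:nu}, all but $e^{o(k)}$ members $B\in\A$ have $\nu(B\mid A)=p+o(1)$. It follows that
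\begin{equation}\label{eq:sums}
\sum_{B\in\A}\nu(B\mid A)^k\le e^{o(k)}
\qquad\text{and}\qquad
\sum_{\substack{B\in\A\\ \nu(B\mid A)\text{ is $\theta$-bad}}}\nu(B\mid A)^k\le e^{o(k)}(1-\theta)^k .
\end{equation}
Given $J\subseteq E$ and $e\notin J$, order $E$ so that $J$ comes first and $e$ comes next. Expand $\nu(B_E)$ as a product of conditional probabilities in this order. Summing over the entries from last to first and using \eqref{eq:sums}, we find that the tuples with $\nu(B_E)\ge\beta$ and $\nu(B_e\mid B_J)$ $\theta$-bad have total weight at most $e^{o(k)}(1-\theta)^k$. There are only boundedly many pairs $(J,e)$. Comparing with \eqref{eq:weight}, we conclude that, far enough along our sequence of counterexamples, there is a configuration in which no $\nu(B_e\mid B_J)$ is $\theta$-bad.

Choose such configurations for values of $\theta$ tending to zero, and pass to a subsequence along which $\pi(J)=\lim\nu(B_J)$ exists for every $J\subseteq E$. Then $\pi(\emptyset)=1$, $\pi(J)\ge\beta$ and
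\[
\pi(J\cup\{e\})/\pi(J)\in\{1/\tau,1\}
\]
for all $J$ and $e$. Thus, $\pi(J)=\tau^{-\rho(J)}$ for a function $\rho$ with $\rho(\emptyset)=0$ and $\rho(J\cup\{e\})-\rho(J)\in\{0,1\}$. This increment is zero precisely when $\nu(B_J\setminus B_e)\to0$, a property which persists when $J$ is enlarged. So $\rho$ is submodular and is the rank function of a matroid $N$ on $E$.

Every minor $N'$ of $N$ is obtained by contracting a set $J$ and restricting to a set $J'$ disjoint from $J$. By inclusion--exclusion,
\[
\tau^{-\rho(J\cup J')}\chi_{N'}(\tau)=\sum_{S\subseteq J'}(-1)^{|S|}\pi(J\cup S)=\lim\nu\Big(B_J\setminus\bigcup_{e\in J'}B_e\Big)\ge0 .
\]
Hence, $N$ is $\tau$-positive.

Let us name the elements of $N$ after the corresponding entries of a configuration. By construction, the $3t$ elements $U_i,V_j,Z_l$ form a basis and each triple in \eqref{eq:tri} is a three-element circuit. Fix $i,j,l$ and drop the subscripts. The two circuits give
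\[
D\in\cl\{U,V,Z\},\qquad U\in\cl\{V,Z,D\},\qquad V\in\cl\{U,Z,D\},\qquad Z\in\cl\{U,V,D\}.
\]
Thus, the fundamental circuit of $D_{ijl}$ with respect to our basis is $\{U_i,V_j,Z_l,D_{ijl}\}$. Parallel elements outside a basis use the same basis elements in their fundamental circuits, so no two of the $D_{ijl}$ are parallel. None is a loop, so the restriction of $N$ to these $t^3$ elements is the required matroid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If the proposition were false, Lemma~\ref{lem:matroid} and Corollary~\ref{cor:quadratic} would give $t^3\le 9Ct^2$ for every positive integer $t$, which is absurd.
\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, take an $\eps$-orthogonal $r$-coloring whose components have at most $n/\tau$ vertices. Under the uniform measure, the vertex sets of the components form an $\eps$-orthogonal family of total measure at most $r$. Every $k$-tuple of vertices lies in an edge and is therefore covered. Let $c$ be given by Proposition~\ref{prop:main} and put $K=c\min\{k,\log(1/\eps)\}$. If $K\ge1$, the proposition with $p=1/\tau$ shows that $r>K\tau^k$. If $K<1$, then \eqref{eq:trivial} gives $r\ge K\tau^{k-1}$. So the lower bound holds with constant $c/\tau$.

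The upper bound comes from the usual random covering. For a large constant $A=A(\tau)$, set
\[
N=\lceil A(k/\eps)^3\rceil,\qquad r=\lceil8k\tau^k\log N\rceil,\qquad p=\frac{1-1/k}{\tau},\qquad\gamma=\frac{\eps}{4k\tau}.
\]
Choose $r$ subsets of $[N]$, putting each point in each set independently with probability $p$. Since $p^k\ge\tau^{-k}/4$, some $k$-tuple is uncovered with probability at most $N^ke^{-rp^k}\le N^{-k}<1/2$. By Hoeffding's inequality, except with probability at most $2r^2e^{-2\gamma^2N}$, every set has density within $\gamma$ of $p$ and every pairwise intersection has density within $\gamma$ of $p^2$. This probability is below $1/2$ for large $A$, as $\gamma^2N\ge Ak/(16\tau^2\eps)$ while $\log r=O_\tau(k/\eps+\log A)$. We thus obtain a $3\gamma$-orthogonal family of $r$ nonempty sets, each of density at most $1/\tau$, which covers all $k$-tuples.

Blow up the points equally, give each set its own color, and color each edge by a uniformly random set containing its projection to $[N]$. Each edge inside a blown-up set receives the color of that set with probability at least $1/r$, independently of the other edges. For a large enough blow-up, the components are therefore, with positive probability, exactly the blown-up sets. Since $3\gamma\le\eps$ and $r=O_\tau(k\log(k/\eps)\tau^k)$, this completes the proof.
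\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $c$ be given by Proposition~\ref{prop:main} for $\tau=q$, put $K'=(2K)^q$, and choose $\delta>0$ so small that $8q\delta<e^{-K'/c}$. In particular, $K'\le c\log(1/\delta)$. Suppose that every component has less than a $\frac{1+\delta}{qr}$ fraction of the edges.

In each color, order the components by decreasing number of vertices. Those after the $q$th have at most $n/(q+1)$ vertices each, so together they have at most a $(q+1)^{1-k}$ fraction of the edges. For large $k$, this is at most $\delta/r$. Hence, each color has at most a $(1+2\delta)/r$ fraction of the edges.

Call a color \emph{full} if it has $q$ components with at least $(2qr)^{-1/k}n$ vertices each. In any other color, the $q$th component, if there is one, has less than a $\frac1{2qr}$ fraction of the edges, so the color has at most a $(1+2\delta-\frac1{2q})/r$ fraction. These fractions sum to $1$ over all colors, so at most $4q\delta r$ colors are not full. Together, they contain at most an $8q\delta$ fraction of the edges.

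We have $(2qr)^{-1/k}\ge\frac1q\big(1-\frac{\log(2K)}k\big)$. A component in a full color is disjoint from $q-1$ components of at least this density, so it has at most $pn$ vertices, where
\[
p=\frac1q\Big(1+\frac{(q-1)\log(2K)}{k}\Big).
\]
Since $p^k\le(2K)^{q-1}q^{-k}$, the components in full colors have total measure at most $r\le K'p^{-k}$. For large $k$, Proposition~\ref{prop:main} applies to them. A random $k$-tuple of vertices thus lies in none of them with probability at least $e^{-K'/c}$. Extending the tuple at random to a $k$-set gives a uniformly random edge, so at least an $e^{-K'/c}>8q\delta$ fraction of the edges have colors that are not full. This is a contradiction.
\end{proof}

Proposition~\ref{prop:main} also has a consequence for graphs. If an $n$-vertex graph has minimum degree at least $(1-1/\tau)n$, the greedy algorithm finds a set of $\log_\tau n+O(1)$ vertices containing a neighbor of every vertex. For pseudorandom graphs, we can save a term of order $\log\log n$. A term of this order also appears in the domination number of dense random graphs~\cite{WG} and in the bound of Szekeres and Szekeres~\cite{SS} for tournaments.

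\begin{corollary}\label{cor:dom}
Let $a>0$ and suppose that $\tau>1$ is not a prime power. Let $G$ be an $n$-vertex graph with minimum degree at least $(1-1/\tau)n$ in which any two distinct vertices $u,v$ have at most $d(u)d(v)/n+n^{1-a}$ common neighbors. Then some set of at most $\log_\tau n-\log_\tau\log n+O_{a,\tau}(1)$ vertices contains a neighbor of every vertex.
\end{corollary}

\begin{proof}
We may assume that $n$ is large. Complementing two sets does not change their covariance, so the complements of the neighborhoods form an $n^{-a}$-orthogonal family of $n$ sets, each of measure at most $1/\tau$. Apply Proposition~\ref{prop:main} with $p=1/\tau$, $K=c\min\{a,1/(2\log\tau)\}\log n$ and $k=\lceil\log_\tau(n/K)\rceil$. The entries of an uncovered $k$-tuple form the required set.
\end{proof}

Every prime power $q$ is a true exception to Corollary~\ref{cor:dom}. For even $d$, join two points of the projective space of $\mathbb F_q^d$ if they are not orthogonal under a fixed nondegenerate alternating form. This graph has degree $q^{d-1}$ and codegree $q^{d-1}-q^{d-2}$, so it meets the degree and codegree conditions with $\tau=q$. However, any $d-1$ points are orthogonal to a common point, so at least $d>\log_q n$ vertices are needed.

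\end{document}
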